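\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{{\boldsymbol #1}}
\newcommand{\EE}{{\mathbb E}}
\begin{document}

\begin{center}
{\LARGE Bounds on the impurity effective mass\\[2mm]
in superfluid $^4$He at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An impurity coupled linearly to the excitations of a Bose liquid is studied without expansion in the interaction. We prove that its exact effective mass is never smaller than the mean-field (Lee--Low--Pines) mass, for any isotropic form factor and any coupling strength. Explicit upper and lower bounds are then derived which merge at weak coupling, at strong coupling and for a heavy impurity. The case of $^3$He in $^4$He is discussed.

{\bf keywords} {\it superfluid helium, polaron, effective mass, correlation inequalities.}
\end{abstract}

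\section{Introduction}

The ratio $M^*/M$ of the effective and bare masses of a $^3$He atom in superfluid $^4$He has been estimated many times. Bardeen, Baym and Pines \cite{BBP} extracted $2.34$ from experiment, and the early microscopic theories, reviewed in \cite{VB}, gave values between $1.7$ and $2.4$. Vakarchuk and Babin \cite{VB} described the system by a polaron Hamiltonian and expanded in the recoil interaction of the excitations. They found
\begin{equation}\label{VB}
\frac{M}{M^*}\approx1-\sigma_1+\sigma_1^2-\sigma_1^3-\sigma_2+2\lambda(\sigma_1^3+\sigma_2)-\lambda^2(\sigma_1^2+\sigma_1^3+\sigma_2),
\end{equation}
where $\sigma_1$ and $\sigma_2$ are one- and two-phonon integrals and $\lambda$ is a free parameter. The choice $\lambda=\sigma_1/(2+\sigma_1)$ gives $M^*/M=1.82$, while $\lambda=0$ gives $2.15$. The mean-field theory of Lee, Low and Pines \cite{LLP} gives $M^*/M=1+\sigma_1$ for the same Hamiltonian, and a renormalization group treatment was developed in \cite{Grusdt}. These methods do not determine even the sign of their error, because a variational bound on the energy does not bound its curvature.

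Rigorous work has mostly concerned strong coupling. For the optical polaron, Lieb and Seiringer \cite{LS} showed that the mass diverges. Rates were obtained in \cite{BP,Sellke,BMSV}, and the Landau--Pekar formula was proved in \cite{BS,Brooks}. For regular form factors and a spectrum with a gap, My\'sliwy and Seiringer \cite{MS} proved $M^*\ge C\kappa^{1/4}$ for large $\kappa$, where $\kappa$ multiplies the squared interaction. They conjectured that $M^*/M$ behaves as $\kappa\sigma_{\rm cl}$, with $\sigma_{\rm cl}$ the classical mass shift.

The result closest to ours is that of Polzer \cite[Theorem 1.3]{Polzer}. He proved $1+C\kappa\le M^*/M\le1+\kappa\sigma_{\rm cl}$ for all $\kappa$, with some $C>0$. His lower bound comes from a comparison with a static source whose phonon energies include the recoil. He assumes a gap, a squared form factor that is completely monotone in $q^2$, and a dispersion that is a Bernstein function of $q^2$. The path measure is then a mixture of Gaussian measures. Helium is outside this class, since it has no gap and its form factor vanishes at $q=0$.

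In the present work we prove
\begin{equation}\label{main}
E(\bv P)-E(0)\le\frac{P^2}{2M(1+\sigma_1)},\qquad\frac{M^*}{M}\ge1+\sigma_1
\end{equation}
at every momentum and every coupling. Apart from integrability, only isotropy is assumed. The coefficient of $\sigma_1$ cannot be increased. More generally, any increase of the squared interaction raises the exact mass by at least the amount by which it raises the mean-field mass. For spectra of superfluid type we also obtain the explicit two-sided estimate (\ref{two}).

The proof starts from Ginibre's duplication of variables \cite{Ginibre}, in the form used for charge-symmetric gases by Fr\"ohlich and Park \cite{FP}. That method shows that a certain correlation is nonnegative. The new step is a sharp positive lower bound on this correlation, obtained by testing against complex wave vectors of zero length.

\section{Notations}

We put $\hbar=1$ and drop additive constants. At total momentum $\bv P$, in the thermodynamic limit, the Hamiltonian of \cite{VB} is
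\begin{equation}\label{H}
H(\bv P)=\frac1{2M}\Big(\bv P-\int\! d^3q\,\bv q\,b^\dag_{\bv q}b_{\bv q}\Big)^2+\int\! d^3q\,\Big\{E_qb^\dag_{\bv q}b_{\bv q}+g_q\big(b^\dag_{\bv q}+b_{\bv q}\big)\Big\}.
\end{equation}
For helium $E_q=q^2\alpha_q/2m$ and $g_q^2=\rho w_q^2/(2\pi)^3\alpha_q$. Here $m$ and $\rho$ are the atomic mass and number density of the liquid, $\alpha_q$ is the Bogoliubov factor, and $w_q$ is the Fourier transform of the impurity--atom potential. We use only that $E_q>0$ and the real function $g_q$ depend on $q=|\bv q|$, and that
\begin{equation}\label{A}
\int d^3q\,g_q^2\,(1+E_q^{-2})<\infty .
\end{equation}
Modes with $g_q=0$ decouple and are left out. We write $E(\bv P)=\inf{\rm spec}\,H(\bv P)$ and
\[
\varepsilon(\bv P)=E(\bv P)-E(0),\qquad\frac1{2M^*}=\lim_{P\to0}\frac{\varepsilon(\bv P)}{P^2}.
\]
The limit is shown to exist in Section 4. With $D_q=E_q+q^2/2M$, let
\[
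\sigma_1=\frac2{3M}\int d^3q\,\frac{q^2g_q^2}{D_q^3},\qquad
\sigma_{\rm cl}=\frac2{3M}\int d^3q\,\frac{q^2g_q^2}{E_q^3}.
\]
The first integral is the $\sigma_1$ of (\ref{VB}). It is finite by (\ref{A}).

Fix $T>0$. Let $\bv X_t$ be a Brownian motion with variance $t/M$ per component, and let $\EE$ be its expectation. For $a\in L^2([0,T];{\mathbb C}^3)$ put $X(a)=\int a\cdot d\bv X$. A \emph{line} is a triple $(\bv q,s,t)$ with $0\le s<t\le T$. To each line we attach
\[
\tau=t-s,\qquad f=\bv q\,1_{[s,t]},\qquad x=\frac{q^2\tau}{2M},\qquad d\nu=g_q^2e^{-E_q\tau}\,d^3q\,ds\,dt .
\]
The measure $\nu$ is finite by (\ref{A}), so $U=\int d\nu\cos X(f)$ is bounded. Expanding $e^U$ and using the symmetry $\bv q\to-\bv q$, we get
\begin{equation}\label{Z}
Z(a):=\EE\big[e^{iX(a)+U}\big]=\sum_{n\ge0}\frac1{n!}\int d\nu^n\exp\Big\{-\frac1{2M}\int_0^T\!\Big(a+\sum_{j=1}^nf_j\Big)^2dr\Big\}.
\end{equation}
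For constant $a=\bv P$ this is the Dyson series of the vacuum amplitude $\langle0|e^{-TH(\bv P)}|0\rangle$; see \cite{DS,Polzer2}. Denote by $\langle\cdot\rangle$ the average with weight $e^U/Z(0)$. Put
\[
F(a)=\langle e^{iX(a)}\rangle=Z(a)/Z(0),\qquad W(a)=-\ln F(a).
\]
The function $F$ is even and entire, and $0<F(a)\le1$ for real $a$. Four further properties will be needed.

(a) \emph{The spectrum is given by} $\varepsilon(\bv P)=\lim_{T\to\infty}W(\bv P)/T$. This is the standard positivity argument. After a change of signs of the $b_{\bv q}$ we have $g_q<0$. The Dyson series then shows that $e^{-TH}$ preserves nonnegative Fock wave functions, and that $\Phi=e^{-H}|0\rangle$ is strictly positive almost everywhere. Vectors with $|\Psi|\le C\Phi$ for some $C$ are dense, and they satisfy
\[
\langle\Psi|e^{-TH}|\Psi\rangle\le C^2\langle0|e^{-(T+2)H}|0\rangle .
\]
Hence the spectral measure of the vacuum reaches $E(\bv P)$.

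(b) \emph{For real $b$,}
\begin{equation}\label{sub}
F(ib)=\langle\cosh X(b)\rangle\le e^{\|b\|^2/2M}.
\end{equation}
Indeed, the modulus of each integrand in (\ref{Z}) at $a=ib$ is $e^{\|b\|^2/2M}$ times its value at $a=0$.

(c) \emph{If $\bv z\in{\mathbb C}^3$ and $\bv z\cdot\bv z=0$, then}
\begin{equation}\label{null}
F(\bv z\,1_{[s,t]})=1 .
\end{equation}
The left side is entire in $\bv z$ and, for real $\bv z$, invariant under rotations and reflections. It is therefore a power series in $\bv z\cdot\bv z$, with constant term $1$.

(d) \emph{For real $a,b$,}
\begin{equation}\label{lip}
\sqrt{2MW(a+b)}\le\sqrt{2MW(a)}+\|b\| .
\end{equation}
By (\ref{Z}), $\|a\|^2/2M-W(a)$ is the logarithm of a Laplace transform, hence convex. Thus
\[
0\le W(a+b)\le W(a)+(\nabla W(a),b)+\|b\|^2/2M .
\]
The choice $b=-M\nabla W$ gives $\|\nabla W\|^2\le2W/M$, and (\ref{lip}) follows. In particular, $\varepsilon$ is continuous.

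\section{Estimate of the impurity spectrum}

We split the coupling as $g_q^2=g_{0q}^2+g_{1q}^2$, with both parts isotropic, and switch the second part on gradually. Thus we use the measure $\nu_0+\mu\nu_1$ with $0\le\mu\le1$. The index $\mu$ on $F$, $W$ and $\langle\cdot\rangle$ is omitted where possible. For real $a$, differentiation of (\ref{Z}) gives
\begin{equation}\label{dW}
\frac{\partial W(a)}{\partial\mu}=-\int d\nu_1\,\Delta(f),\qquad
\Delta(f)=\frac{F(a+f)+F(a-f)}{2F(a)}-F(f).
\end{equation}
The task is to bound $\Delta$ from below.

Take an independent copy $X'$ of $X$. The Gaussian fields $\xi=(X+X')/2$ and $\eta=(X-X')/2$ are independent and have the same law. Moreover,
\begin{gather*}
\cos X(f)+\cos X'(f)=2\cos\xi(f)\cos\eta(f),\\
X(u+w)+X'(u-w)=2\xi(u)+2\eta(w).
\end{gather*}
We write a product of two factors $F$ as one expectation and expand $e^{U+U'}$. Each term factorizes, and we obtain, for complex $u$ and $w$,
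\begin{equation}\label{gram}
F(u+\bar w)\,F(u-\bar w)=\big(\Xi(w),\Xi(u)\big).
\end{equation}
The scalar product, antilinear in its first argument, is that of $\bigoplus_nL^2\big((\nu_0+\mu\nu_1)^n\big)$. The components of $\Xi(u)$ are
\[
\Xi_n(u)=\frac1{Z(0)}\sqrt{\frac{2^n}{n!}}\;\EE\Big[\cos2\xi(u)\prod_{j=1}^n\cos\xi(f_j)\Big].
\]
With $u_\pm=(a\pm f)/2$, formula (\ref{gram}) gives
\begin{equation}\label{norm}
\|\Xi(u_+)-\Xi(u_-)\|^2=2F(a)\,\Delta(f).
\end{equation}
Hence $\Delta\ge0$, which is Ginibre's inequality.

To go further, choose $\bv q'\perp\bv q$ with $|\bv q'|=q$, and put
\[
f'=\bv q'\,1_{[s,t]},\qquad w=\frac{a-if'}2,\qquad\bv z=\frac{\bv q+i\bv q'}2 .
\]
Introduce also the entire function $h(\bv\zeta)=F(a+\bv\zeta\,1_{[s,t]})/F(a)$ on ${\mathbb C}^3$. The arguments $u_\pm-\bar w=(\pm f-if')/2$ are of the form (\ref{null}), so the corresponding factors in (\ref{gram}) equal $1$. Therefore
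\[
\big(\Xi(w),\Xi(u_+)-\Xi(u_-)\big)=F(a)\big[h(\bv z)-h(-\bar{\bv z})\big],\qquad\|\Xi(w)\|^2=F(a)\,L .
\]
Here $L=F(if')=\langle\cosh X(f)\rangle$, which by isotropy does not depend on the direction of $\bv q$. The Schwarz inequality and (\ref{norm}) give
\begin{equation}\label{CS}
\Delta(f)\ge\frac{|h(\bv z)-h(-\bar{\bv z})|^2}{2L}.
\end{equation}

A rotation of the pair $(\bv q,\bv q')$ in its plane replaces $\bv z$ by $e^{i\theta}\bv z$. The function $h(e^{i\theta}\bv z)$ has only nonnegative Fourier harmonics in $\theta$, and $h(-e^{-i\theta}\bar{\bv z})$ has only nonpositive ones. The gradient of $h$ at the origin is $-\bv v$, where
\[
\bv v=\int_s^t\nabla W(a)(r)\,dr\in{\mathbb R}^3 .
\]
The harmonics $e^{\pm i\theta}$ of the difference in (\ref{CS}) therefore both have modulus $|\bv z\cdot\bv v|$. By Bessel's inequality, the $\theta$-average of the right side of (\ref{CS}) is at least
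\[
\frac{|\bv z\cdot\bv v|^2}{L}=\frac{(\bv q\cdot\bv v)^2+(\bv q'\cdot\bv v)^2}{4L}.
\]
Averaging over all orientations of the pair, we arrive at the basic inequality
\begin{equation}\label{key}
\int\frac{d\Omega_{\bv q}}{4\pi}\,\Delta(f)\ \ge\ \frac{q^2}{6L}\,\Big|\int_s^t\nabla W(a)(r)\,dr\Big|^2 .
\end{equation}

It remains to integrate (\ref{dW}). Fix $R\ge0$, and call a line \emph{inner} if $[s-R,t+R]\subset[0,T]$. Let $\ell_\mu(q,\tau)\ge0$ be a measurable function, independent of $T$, such that $\ell_\mu\le1/L$ on inner lines and
\begin{equation}\label{dM}
\delta M=\frac13\int_0^1d\mu\int d^3q\,q^2g_{1q}^2\int_0^\infty d\tau\,\tau^2e^{-E_q\tau}\ell_\mu(q,\tau)<\infty .
\end{equation}
Define nonnegative operators by
\[
(b,\Pi_\mu b)=\frac13\int_{\rm inner}d\nu_1\,\ell_\mu\,q^2\,\Big|\int_s^tb\,dr\Big|^2,\qquad\Pi=\int_0^1\Pi_\mu\,d\mu .
\]
Their kernels are scalar, symmetric and nonnegative. The row integral $\pi(r)$ of the kernel of $\Pi$ obeys $0\le\pi(r)\le\delta M$. In the same way, the Schur test gives $\int_0^1\|\Pi_\mu\|\,d\mu\le\delta M$.

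Formulas (\ref{dW}) and (\ref{key}) now give the Hamilton--Jacobi inequality
\[
\partial_\mu W_\mu\le-\tfrac12(\nabla W_\mu,\Pi_\mu\nabla W_\mu).
\]
We integrate it as in the Hopf--Lax formula. For real $a,b$ put $a_\mu=a-\int_\mu^1\Pi_{\mu'}b\,d\mu'$. For almost every $\mu$,
\[
\frac d{d\mu}W_\mu(a_\mu)\le-\tfrac12(\nabla W_\mu,\Pi_\mu\nabla W_\mu)+(\nabla W_\mu,\Pi_\mu b)\le\tfrac12(b,\Pi_\mu b).
\]
Consequently
\begin{equation}\label{HL}
W_1(a)\le W_0(a-\Pi b)+\tfrac12(b,\Pi b).
\end{equation}

Take constant functions $a=\bv P$ and $b=\bv V$, so that $\Pi b=\pi\bv V$. The integral $T^{-1}\int_0^T\pi\,dr$ equals (\ref{dM}) with the extra factor $(1-(\tau+2R)/T)_+$, and so tends to $\delta M$. It follows that
\[
\|\delta M-\pi\|^2\le\delta M\int_0^T(\delta M-\pi)\,dr=o(T).
\]
By (\ref{lip}) we may replace $\pi$ by $\delta M$ in (\ref{HL}), with an error $o(T)$. Dividing by $T$ and using (a), we find
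\begin{equation}\label{inf}
\varepsilon(\bv P)\le\min_{\bv V}\Big\{\varepsilon_0(\bv P-\delta M\,\bv V)+\tfrac12\,\delta M\,V^2\Big\},
\end{equation}
where $\varepsilon_0$ is the exact spectrum for the coupling $g_0$.

By (\ref{sub}), the choice $R=0$, $\ell_\mu=e^{-x}$ is always admissible. It gives $\delta M=M\sigma_1[g_1]$, where the brackets indicate the coupling used in $\sigma_1$. If $g_0=0$, then $\varepsilon_0=P^2/2M$ and the minimum in (\ref{inf}) is $P^2/2(M+\delta M)$. This proves the following.

\medskip\noindent{\bf Theorem 1.} {\it Under condition (\ref{A}), for every $\bv P$,}
\begin{equation}\label{T1}
E(\bv P)-E(0)\le\frac{P^2}{2M(1+\sigma_1)} .
\end{equation}

Restoring the modes with $g_q=0$ does not affect (\ref{T1}). They can only lower $E(\bv P)$, and they leave $E(0)$ unchanged because $\varepsilon\ge0$. The proof works in any dimension $d\ge2$, with $1/3$ replaced by $1/d$. It does not cover one dimension or anisotropic media.

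\section{Bounds on the effective mass}

We first check that $M^*$ is well defined. The Schwarz inequality for (\ref{gram}) at the real points $(a\pm b)/2$ reads
\[
F(a)^2F(b)^2\le F(a+b)F(a-b).
\]
This is the analogue of the inequality of Regev and Stephens-Davidowitz \cite{RS} for Gaussians on lattices. With $a=n\bv k$ and $b=\bv k$ it shows that the second differences of $n\mapsto\varepsilon(n\bv k)$ are at most $2\varepsilon(\bv k)$. Hence $\varepsilon(n\bv k)\le n^2\varepsilon(\bv k)$. Let $k\to0$ with $nk\to P$. Since $\varepsilon$ is radial and continuous, we get $\liminf_{k\to0}\varepsilon(\bv k)/k^2\ge\varepsilon(\bv P)/P^2$. So the limit exists, and
\begin{equation}\label{sup}
\frac1{2M^*}=\sup_{\bv P\ne0}\frac{\varepsilon(\bv P)}{P^2}.
\end{equation}
Applying (\ref{sup}) to $\varepsilon_0$ in (\ref{inf}) and minimizing over $\bv V$, we obtain the main result.

\medskip\noindent{\bf Theorem 2.} {\it Let (\ref{A}) hold and $g_q^2=g_{0q}^2+g_{1q}^2$, with both parts isotropic. Then
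\begin{equation}\label{T2}
M^*[g]\ge M^*[g_0]+M\sigma_1[g_1].
\end{equation}
In particular $M^*/M\ge1+\sigma_1$, and the excess of the exact mass over the mean-field mass is a nondecreasing function of the coupling.}

\medskip
For the rest of this section we also assume the Landau condition
\begin{equation}\label{B}
E_q\ge cq,\qquad c>0,
\end{equation}
which holds for helium. Together with (\ref{A}), it makes $\sigma_{\rm cl}$ and all integrals below finite.

The lower bound can be raised by a better estimate of $L$. Take $g_0=0$. For an interval $J\subset{\mathbb R}$, let $\Pi^J$ be the operator $\Pi$ with $\ell=e^{-x}$, built from the lines of $\nu$ contained in $J$ and regarded as acting on functions on ${\mathbb R}$. As $J$ increases to ${\mathbb R}$, these operators increase strongly to the Fourier multiplier
\[
\widehat\Pi(\omega)=\frac13\int d^3q\,q^2g_q^2\int_0^\infty d\tau\,e^{-D_q\tau}\,\frac{2-2\cos\omega\tau}{\omega^2}
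=\frac23\int d^3q\,\frac{q^2g_q^2}{D_q(D_q^2+\omega^2)} .
\]
Apply (\ref{HL}) to the coupling $\mu g_q^2$, with $b=(M+\mu\Pi^{[0,T]})^{-1}a$. It gives $W_\mu(a)\le\frac12(a,b)$. At second order in $a$ this is
\[
\langle X(a)^2\rangle_\mu\le\big(a,(M+\mu\Pi^{[0,T]})^{-1}a\big).
\]
For inner lines, operator monotonicity of the inverse then gives $\langle X(f)^2\rangle_\mu\le2y^R_\mu$, where
\[
y^R_\mu=\frac{q^2}2\Big(1_{[0,\tau]},\big(M+\mu\Pi^{[-R,\tau+R]}\big)^{-1}1_{[0,\tau]}\Big).
\]
As $R\to\infty$, this quantity decreases to
\[
y_\mu(q,\tau)=\frac{q^2}{2\pi}\int_{-\infty}^\infty d\omega\,\frac{1-\cos\omega\tau}{\omega^2\,[M+\mu\widehat\Pi(\omega)]}.
\]

Put $Y=X(f)$. We have $\cosh Y-1\le\frac12Y\sinh Y$, and (\ref{sub}) gives $\langle\sinh^2Y\rangle\le(e^{4x}-1)/2$. By the Schwarz inequality,
\[
L\le1+\tfrac12\sqrt{y_\mu^R\,(e^{4x}-1)} .
\]
We combine this with $L\le e^x$ to choose $\ell_\mu$ in (\ref{inf}), and let $R\to\infty$ by monotone convergence. The outcome is $M^*/M\ge1+\sigma_-$, where
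\begin{equation}\label{sm}
\sigma_-=\frac1{3M}\int_0^1\!d\mu\int\! d^3q\,q^2g_q^2\int_0^\infty\!\frac{\tau^2e^{-E_q\tau}\,d\tau}{\min\big\{e^x,\ 1+\frac12\sqrt{y_\mu(e^{4x}-1)}\big\}}\ \ge\ \sigma_1 .
\end{equation}

For the upper bound we pass to a moving frame; compare the velocity multiplier in \cite{MS}. Let $0<\delta<1$ and $V\le\delta c$. For any $\bv k$,
\[
\frac{k^2}{2M}=\frac{(\bv k-M\bv V)^2}{2M}+\bv V\cdot\bv k-\frac{MV^2}2 .
\]
We insert this in (\ref{Z}), with $\bv k=\bv P-\sum_jf_j$ after the change $\bv q_j\to-\bv q_j$, and resum:
\[
Z(\bv P)=e^{-T(\bv V\cdot\bv P-MV^2/2)}\;\EE\Big[e^{iX(\bv P-M\bv V)}\exp\int d\nu\,e^{\tau\bv V\cdot\bv q}e^{-iX(f)}\Big].
\]
The modulus of the expectation is at most $\EE\,e^{U_V}$, where $U_V$ is $U$ with $d\nu$ replaced by $d\nu_V=\cosh(\tau\bv V\cdot\bv q)\,d\nu$. Denote averages with the weight $e^{U_V}$ by $\langle\cdot\rangle_V$. Jensen's inequality gives $\ln\EE\,e^{U_V}-\ln\EE\,e^{U}\le\langle U_V-U\rangle_V$, and so
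\begin{equation}\label{low}
W(\bv P)\ge T\Big(\bv V\cdot\bv P-\frac{MV^2}2\Big)-\int d\nu\,\big[\cosh(\tau\bv V\cdot\bv q)-1\big]\langle\cos X(f)\rangle_V .
\end{equation}

To estimate the last average, let $G(r)=\langle\cos rX(f)\rangle_V$. Gaussian integration by parts, with $f_1$ the function attached to the line of integration, yields
\[
G'(r)=-2xr\,G(r)+\frac1M\int d\nu_V\,(f,f_1)\,\langle\sin rX(f)\,\sin X(f_1)\rangle_V .
\]
The overlap of two intervals of lengths $\tau$ and $\tau_1$, integrated over the position of the second, is at most $\tau\tau_1$. The angular average of $|\bv q\cdot\bv q_1|$ is $qq_1/2$. By (\ref{B}), $e^{-E_{q_1}\tau_1}\cosh(\tau_1\bv V\cdot\bv q_1)\le e^{-(1-\delta)E_{q_1}\tau_1}$. The integral term is therefore at most
\[
\frac{x\,p}{(1-\delta)^2\,q},\qquad\text{where}\quad p=\int d^3q\,\frac{q\,g_q^2}{E_q^2}.
\]
We integrate the differential inequality from $G(0)=1$, using $\int_0^1e^{-x(1-r^2)}dr\le(1-e^{-x})/x$. Since also $G\le1$, we obtain
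\[
\langle\cos X(f)\rangle_V\le(1-\vartheta^\delta_q)\,e^{-x}+\vartheta^\delta_q,\qquad\vartheta_q^\delta=\min\Big\{1,\frac p{(1-\delta)^2q}\Big\}.
\]
For $A=E_q$ or $A=D_q$,
\[
\int_0^\infty e^{-A\tau}\big[\cosh(\tau\bv V\cdot\bv q)-1\big]d\tau=\frac{(\bv V\cdot\bv q)^2}{A\,[A^2-(\bv V\cdot\bv q)^2]}\le\frac{(\bv V\cdot\bv q)^2}{(1-\delta^2)A^3}.
\]
Thus (\ref{low}) gives $\varepsilon(\bv P)\ge\bv V\cdot\bv P-M_\delta V^2/2$, with
\[
M_\delta=M+\frac2{3(1-\delta^2)}\int d^3q\,q^2g_q^2\Big[\frac{1-\vartheta_q^\delta}{D_q^3}+\frac{\vartheta^\delta_q}{E_q^3}\Big].
\]
For small $P$ we may take $\bv V=\bv P/M_\delta$, and so $M^*\le M_\delta$. Letting $\delta\to0$, we get $M^*/M\le1+\sigma_+$, where
\begin{equation}\label{sp}
\sigma_+=\sigma_1+\frac2{3M}\int d^3q\,q^2g_q^2\,\min\Big\{1,\frac pq\Big\}\Big(\frac1{E_q^3}-\frac1{D_q^3}\Big).
\end{equation}
Collecting these estimates, we have the following.

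\medskip\noindent{\bf Theorem 3.} {\it Under (\ref{A}) and (\ref{B}), with $\sigma_\mp$ given by (\ref{sm}) and (\ref{sp}),}
\begin{equation}\label{two}
1+\sigma_1\ \le\ 1+\sigma_-\ \le\ \frac{M^*}M\ \le\ 1+\sigma_+\ \le\ 1+\sigma_{\rm cl}.
\end{equation}

The bounds $1+\sigma_\mp$ merge in three limits. In the first two, we replace $g_q^2$ by $\kappa g_q^2$.

At weak coupling,
\[
\sigma_+-\sigma_1\le\frac{2p}{3M}\int d^3q\,\frac{q\,g_q^2}{E_q^3}=O(\kappa^2),
\]
while $\sigma_1$ is proportional to $\kappa$. This shows that the coefficient of $\sigma_1$ in (\ref{main}) is the best possible.

At strong coupling, $\widehat\Pi(\omega)\to\infty$ for each $\omega$, so $y_\mu\to0$ for $\mu>0$. Dominated convergence gives $\sigma_-/\sigma_{\rm cl}\to1$. The bounds thus reproduce the semiclassical law proposed in \cite{MS}.

For a heavy impurity, let $M\to\infty$ with $g_q^2/M$ fixed. Then $\sigma_{\rm cl}-\sigma_1\to0$, so $M^*/M=1+\sigma_1+o(1)$, however large $\sigma_1$ is. This limit also tests (\ref{VB}). Here $\sigma_2=O(1/M)$, and with $\lambda=\sigma_1/(2+\sigma_1)$ formula (\ref{VB}) tends to $1-\sigma_1+4\sigma_1^2/(2+\sigma_1)^2$. That expression is negative for $\sigma_1>2$, whereas the exact limit of $M/M^*$ is $1/(1+\sigma_1)$.

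\section{Numerical estimates}

For $^3$He in $^4$He we follow \cite{VB}. The impurity--atom and atom--atom potentials are identified, and $\alpha_q=1/S_q$, where $S_q$ is the structure factor. Then $w_q=q^2(1-S_q^2)/4m\rho S_q^2$. Conditions (\ref{A}) and (\ref{B}) hold if $S_q$ is positive and continuous for $q>0$, is linear at small $q$, and tends to $1$ with $q^2(S_q-1)$ square integrable. The outer bounds in (\ref{two}) become
\[
\frac m{3M\rho}\int\frac{d^3q}{(2\pi)^3}\,\frac{(1-S_q^2)^2}{(1+mS_q/M)^3}\ \le\ \frac{M^*}M-1\ \le\ \frac m{3M\rho}\int\frac{d^3q}{(2\pi)^3}\,(1-S_q^2)^2 .
\]
The left side is $\sigma_1$, for which \cite{VB} reports $0.416$ from the measured structure factor. To the accuracy of that input,
\[
M^*/M\ge1.416 .
\]
This is a statement about the Hamiltonian (\ref{H}), which omits the anharmonicity of the real liquid. Both values found in \cite{VB} are compatible with it. We have not evaluated $\sigma_\pm$ for the measured $S_q$.

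Inequality (\ref{T1}) survives the removal of an ultraviolet cutoff whenever the energy differences converge. For the Bose polaron with contact interaction, the cutoff Hamiltonians converge in the norm resolvent sense after subtraction of a $\bv P$-independent constant \cite[Proposition 1.1]{HL}. So (\ref{T1}) holds for the renormalized model, where $\sigma_1$ is finite. The same convergence holds without subtraction for the optical polaron \cite{Moller}. There $\sigma_1=\alpha/6$, with $\alpha$ the Fr\"ohlich constant, and we get
\[
M^*/M\ge1+\alpha/6\qquad\text{for every }\alpha\ge0 .
\]

\end{document}
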